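\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Exponential Stability of a Linearized Compressible Flow-Structure
PDE Model via a Transported Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avalos and Geredeli proved exponential stability, modulo steady states, for
a viscous compressible flow linearized about a solenoidal ambient field
$\bU$ and coupled to an undamped clamped plate. We give a short proof of
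their theorem. The divergence equation is solved at the initial time only.
Its solution is then carried along the flow lines of $\bU$ and added to the
displacement of the fluid. This one multiplier, used on a short time
interval, shows that a fixed fraction of the energy is lost in unit time.
The proof needs no spectral analysis, resolvent estimate or elliptic
regularity, and the angle conditions of the original theorem can be dropped.
\end{abstract}

\section{Introduction}

\subsection{The PDE Model}

We study the long time behavior of a gas which fills a cavity, one wall of
which is an elastic plate. The cavity is a bounded convex domain
$\Oo\subset\{x_3<0\}\subset\mathbb{R}^3$ with outward unit normal $\bn$. The
plate occupies a relatively open set
$\Omega\subset\partial\Oo\cap\{x_3=0\}$ with Lipschitz boundary, and the
remainder $S=\partial\Oo\setminus\overline{\Omega}$ is rigid. The geometries
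(G.1) and (G.2) of \cite{AG} are of this kind, with the further requirement
that the angles be less than $2\pi/3$.

As in \cite{AG}, the ambient field satisfies
\begin{equation}\label{U}
\bU\in\mathbf{H}^3(\Oo),\qquad \dv\bU=0\ \text{ in }\Oo,\qquad
\bU\cdot\bn=0\ \text{ on }\partial\Oo .
\end{equation}
Its size is not restricted. The pressure $p$, the flow velocity $\bu$ and
the plate displacement $w$ solve, for $t>0$,
\begin{align}
&\begin{cases}
p_t+\bU\cdot\nabla p+\dv\bu=0 &\text{in }\Oo,\\
\bu_t+\bU\cdot\nabla\bu-\dv\sigma(\bu)+\eta\bu+\nabla p=0 &\text{in }\Oo,\\
(\sigma(\bu)\bn-p\bn)\cdot\boldsymbol{\tau}=0
 &\text{on }\partial\Oo,\text{ for tangential }\boldsymbol{\tau},\\
\bu\cdot\bn=0\ \text{ on }S,\qquad \bu\cdot\bn=w_t &\text{on }\Omega,
\end{cases}\label{flow}\\
&\begin{cases}
w_{tt}+\Delta^2w+[2\nu\partial_{x_3}u_3+\lambda\dv\bu-p]_\Omega=0
 &\text{in }\Omega,\\
w=0,\quad\nabla w=0 &\text{on }\partial\Omega,
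\end{cases}\label{plate}
\end{align}
with initial state $[p,\bu,w,w_t](0)=[p_0,\bu_0,w_0,w_1]$. Here
$\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\dv\bu)I$ and
$\epsilon(\bu)=\frac12(\nabla\bu+\nabla\bu^{T})$, with constants $\nu>0$,
$\lambda\ge0$ and $\eta>0$.

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Oo)$, adding the subscript $\Omega$ for those of $L^2(\Omega)$. The
norm of $H^1(\Oo)$ is $\|\cdot\|_1$, and $\langle\cdot,\cdot\rangle$ is the
pairing of $\mathbf{H}^{-1/2}(\partial\Oo)$ with
$\mathbf{H}^{1/2}(\partial\Oo)$. All functions are real; complex data are
handled by taking real and imaginary parts. The positive constants $c,C,K$
depend only on $\Oo,\Omega,\bU,\nu,\lambda,\eta$.

For $z\in H_0^2(\Omega)$, let $(z\bn)_{ext}$ equal $z\bn$ on $\Omega$ and
zero on $S$. Approximation by $C_0^\infty(\Omega)$ functions shows that this
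field lies in $\mathbf{H}^1(\partial\Oo)\subset\mathbf{H}^{1/2}(\partial\Oo)$,
with norm at most $C\|\Delta z\|_\Omega$. We call a pair
$[\bxi,z]\in\mathbf{H}^1(\Oo)\times H_0^2(\Omega)$ \emph{admissible} if
$\bxi\cdot\bn=z$ on $\Omega$ and $\bxi\cdot\bn=0$ on $S$, that is, if
$\bxi|_{\partial\Oo}-(z\bn)_{ext}$ is tangential.

\section{Preliminaries}

We use the semigroup formulation of Avalos, Geredeli and Webster
\cite{AGW}. The energy space is
$\Hh=L^2(\Oo)\times\mathbf{L}^2(\Oo)\times H_0^2(\Omega)\times L^2(\Omega)$,
with
\[
\|[p,\bu,w,v]\|_\Hh^2=\|p\|^2+\|\bu\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2 .
\]
If $p\in L^2(\Oo)$, $\bu\in\mathbf{H}^1(\Oo)$ and
$\dv\sigma(\bu)-\nabla p\in\mathbf{L}^2(\Oo)$, the traction
$\bT=\sigma(\bu)\bn-p\bn$ is defined in $\mathbf{H}^{-1/2}(\partial\Oo)$ by
Green's formula,
\begin{equation}\label{green}
\langle\bT,\bxi\rangle=(\dv\sigma(\bu)-\nabla p,\bxi)
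+(\sigma(\bu),\epsilon(\bxi))-(p,\dv\bxi),\qquad\bxi\in\mathbf{H}^1(\Oo).
\end{equation}
The bracket in \eqref{plate} is its normal component on the plate, namely
the functional $T_\Omega:z\mapsto\langle\bT,(z\bn)_{ext}\rangle$ on
$H_0^2(\Omega)$. The flow-structure operator is
\[
\Aa\begin{bmatrix}p\\ \bu\\ w\\ v\end{bmatrix}=
\begin{bmatrix}
-\bU\cdot\nabla p-\dv\bu\\
\dv\sigma(\bu)-\nabla p-\eta\bu-\bU\cdot\nabla\bu\\
v\\
-\Delta^2w-T_\Omega
\end{bmatrix}.
\]
Its domain $D(\Aa)$ consists of the $[p,\bu,w,v]\in\Hh$ such that $[\bu,v]$
is admissible, the four entries on the right (taken as distributions) form
an element of $\Hh$, and $\bT$ annihilates the tangential fields in
$\mathbf{H}^{1/2}(\partial\Oo)$. These are conditions (A.i)--(A.v) of
\cite{AGW,AG}.

\begin{theorem}[{\cite[Theorem 3.1]{AGW}}]\label{well}
Under \eqref{U}, $\Aa$ generates a $C_0$-semigroup $e^{\Aa t}$ on $\Hh$.
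\end{theorem}

This is the only result about the model that we quote. By a \emph{strong
solution} we mean $\Phi(t)=[p,\bu,w,w_t](t)=e^{\Aa t}\Phi_0$ with
$\Phi_0\in D(\Aa)$. It is continuously differentiable in $\Hh$ and
continuous in $D(\Aa)$. Hence $\bu$ is continuous in $\mathbf{H}^1(\Oo)$, by
the closed graph theorem.

\section{Statement of Main Result and Literature}

\subsection{The Main Result}

Set
\[
\Hh_0=\Big\{[p,\bu,w,v]\in\Hh:\ \int_\Oo p+\int_\Omega w=0\Big\}.
\]

\begin{theorem}\label{main}
Assume \eqref{U}. Then $[Null(\Aa)]^\perp=\Hh_0$, and there are $M\ge1$ and
$\delta>0$ such that
\[
\|e^{\Aa t}\Phi_0\|_\Hh\le Me^{-\delta t}\|\Phi_0\|_\Hh
\qquad\text{for all }t\ge0\text{ and }\Phi_0\in[Null(\Aa)]^\perp .
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{AG}, for both classes
of geometries considered there. Convexity enters only through Theorem
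\ref{well}. The rest of the proof uses only that $\Oo$ is a bounded
Lipschitz domain.
\end{remark}

\subsection{Literature}

For $\bU=0$, exponential decay is due to Chueshov \cite{Chu}. His multiplier
is $[\nabla\psi(t),w(t)]$, where $\psi(t)$ solves a Neumann problem with
data $-p(t)$ and $w(t)$. Avalos and Geredeli \cite{AG} treated nonzero
$\bU$ in the frequency domain. They exclude point, continuous and residual
spectrum from the imaginary axis, bound the resolvent there, and apply the
Huang--Pr\"uss criterion \cite{Huang,Pruss}. The resolvent bound uses
Dauge's regularity theorem for the Stokes system on corner domains
\cite{Dauge}, which is the main reason for their angle conditions.

The closest work, and the simplest earlier proof known to us, is that of
Geredeli \cite{Ger}. She returns to the time domain and to the gradient
multiplier, and relies on regularity theory for the Neumann problem on
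curvilinear polyhedra with convex edges and corners. The papers
\cite{AG2,Ger} also consider ambient fields that are not solenoidal; we do
not. For uncoupled compressible flow, decay has been obtained with the
multiplier $\mathcal{B}p(t)$ or its nonlinear analogues, where $\mathcal{B}$
is Bogovski\u{\i}'s inverse of the divergence; see \cite{FZZ,PS}.

Both kinds of multiplier invert the divergence at every instant, and so the
same inverse has to obey two estimates. It must map $L^2$ into
$\mathbf{H}^1$, because of the viscous term. It must also map
$\bU\cdot\nabla p$ into $\mathbf{L}^2$, because the multiplier is
differentiated in time. For $\nabla\psi$, the first estimate is an elliptic
regularity theorem. For $\mathcal{B}$, the second is an additional bound in
a negative norm.

We invert the divergence only at $t=0$, so that any $\mathbf{H}^1$ solution
with the natural bound will do. Up to the dissipation, the pressure is
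simply transported by $\bU$, and we transport the multiplier with it.
Transport commutes with the divergence up to an error $O(t)$, which is
harmless on a short interval. The plate is handled by adding the
displacement $\int_0^t\bu\,ds$, whose normal trace follows $w$
automatically.

The idea of testing with a field of divergence $-p$ and normal trace $w$ is
taken from \cite{Chu,Ger}. The smallness of the deformation over short
times is the usual starting point of Lagrangian methods (see \cite{Dan}),
and deducing decay from a lower bound on the dissipation is classical (see
\cite{Har}). What we add is the multiplier \eqref{xi} below, which we have
not seen used before.

\section{Some Supporting Results}

\subsection{Transport by the Ambient Field}

Extend $\bU$ to a compactly supported field in
$\mathbf{H}^3(\mathbb{R}^3)\subset\mathbf{C}^1(\mathbb{R}^3)$, and let $X_t$
be its flow: $\partial_tX_t=\bU\circ X_t$, $X_0=\mathrm{id}$. Put
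\[
G_tf=f\circ X_{-t},
\]
acting componentwise on vector fields.

\begin{lemma}\label{transport}
(a) $G_t$ is a strongly continuous unitary group on $L^2(\Oo)$ which fixes
the constants.

(b) If $g\in H_0^1(\Oo)$, then $t\mapsto G_tg$ is continuous in
$H_0^1(\Oo)$ and $C^1$ in $L^2(\Oo)$, with
$\partial_tG_tg=-\bU\cdot\nabla G_tg$.

(c) If $\bphi\in\mathbf{H}_0^1(\Oo)$ and $0\le t\le1$, then
\[
\|G_t\bphi\|_1\le C\|\bphi\|_1,\qquad
\|\dv G_t\bphi-G_t\dv\bphi\|\le Ct\|\bphi\|_1 .
\]
\end{lemma}

\begin{proof}
For $g\in C^1(\mathbb{R}^3)$ we have
$\partial_tG_tg=-\bU\cdot\nabla G_tg$ pointwise. By \eqref{U} and the
divergence theorem, $\int_\Oo G_tg$ is therefore constant in $t$. Thus the
homeomorphism $X_{-t}$ preserves the measure $1_\Oo\,dx$. It then preserves
the support $\overline{\Oo}$ of this measure, and also the interior $\Oo$ of
the support. This gives (a), and shows that $G_t$ preserves $C_0^1(\Oo)$.

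The chain rule and Gronwall's inequality give
\[
\nabla G_tg=(G_t\nabla g)\,DX_{-t},\qquad
|DX_{-t}-I|\le e^{|t|\,\|D\bU\|_\infty}-1 .
\]
Parts (b) and (c) follow for $C^1$ functions with compact support in $\Oo$,
and then in general by density.
\end{proof}

\subsection{The Basic Identities}

Define
\[
b(\bu,\bxi)=(\sigma(\bu),\epsilon(\bxi))+\eta(\bu,\bxi)
+(\bU\cdot\nabla\bu,\bxi).
\]
Since $(\bU\cdot\nabla\bu,\bu)=0$ by \eqref{U}, Korn's inequality gives
\begin{equation}\label{korn}
b(\bu,\bu)\ge c\|\bu\|_1^2,\qquad |b(\bu,\bxi)|\le C\|\bu\|_1\|\bxi\|_1 .
\end{equation}

\begin{lemma}\label{identities}
A strong solution satisfies, for all $t\ge0$ and all admissible $[\bxi,z]$,
\begin{gather}
(\bu_t,\bxi)+(w_{tt},z)_\Omega+b(\bu,\bxi)-(p,\dv\bxi)
+(\Delta w,\Delta z)_\Omega=0,\label{weak}\\
p(t)=G_tp_0-\int_0^tG_{t-s}\dv\bu(s)\,ds,\label{duhamel}\\
\frac{d}{dt}\|\Phi\|_\Hh^2=-2b(\bu,\bu),\qquad
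\frac{d}{dt}\Big(\int_\Oo p+\int_\Omega w\Big)=0.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Test the velocity equation with $\bxi$, using \eqref{green}, and test the
plate equation with $z$. The boundary terms $\langle\bT,\bxi\rangle$ and
$-\langle\bT,(z\bn)_{ext}\rangle$ cancel on addition, because
$\bxi-(z\bn)_{ext}$ is tangential. This is \eqref{weak}.

For $g\in H_0^1(\Oo)$, Lemma \ref{transport}(b) and $\dv\bU=0$ give
\[
\frac{d}{dt}(p,G_tg)=(p_t+\bU\cdot\nabla p,G_tg)=-(\dv\bu,G_tg).
\]
Hence $\frac{d}{dt}G_{-t}p=-G_{-t}\dv\bu$ in $L^2(\Oo)$, which is
\eqref{duhamel}. Pairing this last equation with $G_{-t}p$ and with $1$
yields
\[
\frac12\frac{d}{dt}\|p\|^2=-(p,\dv\bu),\qquad
\frac{d}{dt}\int_\Oo p=-\int_\Oo\dv\bu=-\int_\Omega w_t .
\]
These relations, together with \eqref{weak} for $[\bxi,z]=[\bu,w_t]$, give
\eqref{energy}.
\end{proof}

\section{The Proof of Theorem \ref{main}}

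Let $\Phi$ be a strong solution with $\Phi_0\in\Hh_0$ and
$\|\Phi_0\|_\Hh=1$, and put
\[
d=\Big(\int_0^1\|\bu(t)\|_1^2\,dt\Big)^{1/2}.
\]
By \eqref{korn} and \eqref{energy} we have $d\le C$, and
\begin{equation}\label{bounds}
1-Cd\le\|\Phi(t)\|_\Hh^2\le1\quad(0\le t\le1),\qquad
\|\Phi(1)\|_\Hh^2\le1-cd^2 .
\end{equation}
We shall bound $d$ from below, independently of $\Phi_0$. In Steps 1 and 2,
$0\le t\le1$.

\medskip\noindent\textbf{Step 1 (The multiplier).}
Write $p_0=q_0+c_0$, where $\int_\Oo q_0=0$ and $c_0$ is constant. Since
$\Phi_0\in\Hh_0$, we have $\int_\Oo(-c_0)=\int_\Omega w_0$. Theorem
\ref{bog} of the Appendix thus provides $\bphi\in\mathbf{H}_0^1(\Oo)$ and
$\bzeta\in\mathbf{H}^1(\Oo)$ with
\[
\dv\bphi=-q_0,\qquad\dv\bzeta=-c_0,\qquad
\bzeta|_{\partial\Oo}=(w_0\bn)_{ext},\qquad\|\bphi\|_1+\|\bzeta\|_1\le C .
\]
Define
\begin{equation}\label{xi}
\bxi(t)=G_t\bphi+\bzeta+\int_0^t\bu(s)\,ds .
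\end{equation}
Its normal trace is $w_0+\int_0^tw_t\,ds=w(t)$ on $\Omega$ and zero on $S$,
so $[\bxi(t),w(t)]$ is admissible. By Lemma \ref{transport}, $\bxi$ is $C^1$
in $\mathbf{L}^2(\Oo)$, with $\bxi_t=\bu-\bU\cdot\nabla G_t\bphi$, and
\begin{equation}\label{xibound}
\|\bxi(t)\|_1+\|\bxi_t(t)\|\le C .
\end{equation}
Since $G_tp_0=-G_t\dv\bphi+c_0$, formula \eqref{duhamel} gives
\[
p+\dv\bxi=\big(\dv G_t\bphi-G_t\dv\bphi\big)
+\int_0^t(I-G_{t-s})\dv\bu(s)\,ds .
\]
By Lemma \ref{transport}(a) and (c), there is therefore a constant $K\ge1$
such that
\begin{equation}\label{key}
\|p(t)+\dv\bxi(t)\|\le Kt+Cd .
\end{equation}

\medskip\noindent\textbf{Step 2 (The lower bound).}
Let $F=(\bu,\bxi)+(w_t,w)_\Omega$. Taking the pair $[\bxi(t),w(t)]$ in
\eqref{weak}, we obtain
\[
\|\Phi\|_\Hh^2+F'=(p,\,p+\dv\bxi)+(\bu,\,\bu+\bxi_t)
+2\|w_t\|_\Omega^2-b(\bu,\bxi).
\]
The trace theorem gives
$\|w_t\|_\Omega=\|\bu\cdot\bn\|_\Omega\le C\|\bu\|_1$. In view of
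$\|\Phi\|_\Hh\le1$ and \eqref{xibound}, the function $F$ and the last three
terms on the right are thus bounded in absolute value by $C\|\bu\|_1$. Using
\eqref{key} for the first term on the right and \eqref{bounds} on the left,
we find
\[
1+F'(t)\le Kt+Cd+C\|\bu(t)\|_1,\qquad |F(t)|\le C\|\bu(t)\|_1 .
\]
Fix $\chi\in C_0^\infty\big(0,\frac1{2K}\big)$ with $\chi\ge0$ and
$\int\chi=1$; the choice depends only on $K$. Multiply the first inequality
by $\chi$ and integrate by parts. Since $Kt\le\frac12$ on the support of
$\chi$,
\[
1\le\frac12+Cd+C\int_0^1\big(\chi+|\chi'|\big)\|\bu\|_1\,dt\le\frac12+Cd .
\]
Hence $d\ge1/(2C)$. By \eqref{bounds}, there is a $\theta\in(0,1)$,
independent of $\Phi_0$, such that
\begin{equation}\label{contract}
\|e^{\Aa}\Phi_0\|_\Hh\le\theta\|\Phi_0\|_\Hh
\qquad\text{for all }\Phi_0\in D(\Aa)\cap\Hh_0 .
\end{equation}

\medskip\noindent\textbf{Step 3 (Conclusion).}
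By \eqref{energy}, strong solutions which start in $\Hh_0$ stay there, and
their norm does not increase. Iterating \eqref{contract}, we get
\begin{equation}\label{decay}
\|e^{\Aa t}\Phi_0\|_\Hh\le\theta^{\lfloor t\rfloor}\|\Phi_0\|_\Hh
\le Me^{-\delta t}\|\Phi_0\|_\Hh,\qquad M=1/\theta,\quad\delta=-\log\theta,
\end{equation}
for $\Phi_0\in D(\Aa)\cap\Hh_0$.

Finally, let $\varpi\in H_0^2(\Omega)$ solve $\Delta^2\varpi=1$, and let
$\Psi=[1,0,\varpi,0]$, the steady state identified in \cite{AG}. Its
traction is $-\bn$, so $\Psi\in D(\Aa)$ and $\Aa\Psi=0$. Moreover
$([p,\bu,w,v],\Psi)_\Hh=\int_\Oo p+\int_\Omega w$, so that
$\Hh_0=\{\Psi\}^\perp$. The orthogonal projection onto $\Hh_0$ subtracts a
multiple of $\Psi$, and hence preserves the dense subspace $D(\Aa)$. Thus
$D(\Aa)\cap\Hh_0$ is dense in $\Hh_0$, and \eqref{decay} holds on all of
$\Hh_0$. In particular $\Hh_0$ contains no nonzero steady state. Therefore
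$Null(\Aa)$ is spanned by $\Psi$, and $[Null(\Aa)]^\perp=\Hh_0$. This proves
Theorem \ref{main}. \hfill$\square$

\section{Appendix}

Apart from Theorem \ref{well}, we have used the following textbook facts
about a bounded Lipschitz domain $\Oo$. Every function in $H^3(\Oo)$ extends
to one in $H^3(\mathbb{R}^3)$. The trace map
$H^1(\Oo)\to H^{1/2}(\partial\Oo)$ is bounded and has a bounded right
inverse. Korn's inequality
$\|\bu\|_1^2\le C(\|\epsilon(\bu)\|^2+\|\bu\|^2)$ holds on
$\mathbf{H}^1(\Oo)$. For these, see \cite[Appendix A, Chapters 3 and
10]{Mc}. The remaining fact is the solvability of the divergence equation.

\begin{theorem}[{\cite{Bog}; see \cite[Section III.3]{Galdi}}]\label{bog}
Let $f\in L^2(\Oo)$ and $\mathbf{h}\in\mathbf{H}^{1/2}(\partial\Oo)$ satisfy
$\int_\Oo f=\int_{\partial\Oo}\mathbf{h}\cdot\bn$. Then there is a
$\mathbf{v}\in\mathbf{H}^1(\Oo)$ with
\[
\dv\mathbf{v}=f,\qquad\mathbf{v}|_{\partial\Oo}=\mathbf{h},\qquad
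\|\mathbf{v}\|_1\le C\big(\|f\|
+\|\mathbf{h}\|_{\mathbf{H}^{1/2}(\partial\Oo)}\big).
\]
\end{theorem}

The case $\mathbf{h}=0$ is \cite[Theorem III.3.1]{Galdi}. The general case
follows from it by subtracting an $\mathbf{H}^1$ lifting of $\mathbf{h}$.

\end{document}
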